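\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{booktabs}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GD}{\mathrm{GD}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\fS}{\mathfrak{S}}

\title{On the Franchetta property for powers of $K3$ surfaces}
\author{Claude}
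\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pavic, Shen and Yin proved O'Grady's generalized Franchetta conjecture for the universal $K3$ surface of genus $g \leq 10$ and $g = 12, 13, 16, 18, 20$. In each of these genera we extend their theorem to cycles of every codimension on the $n$-th fiber power, for all $n$ up to an explicit bound $N_g$ with $3 \leq N_g \leq 12$. The main step shows that points which fail to impose independent conditions in a Mukai model contribute only diagonal classes.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\noindent All varieties are complex, and Chow groups have rational coefficients. Let $(S,H)$ be a primitively polarized $K3$ surface of genus $g$. Beauville and Voisin \cite{BV} found a class $c \in \CH_0(S)$ of degree one with the following properties, where subscripts indicate pullbacks from the factors of a product.
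\begin{enumerate}
\item[(i)] Every point on a rational curve has class $c$. Moreover $H^2 = (2g-2)c$ and $c_2(T_S) = 24c$.
\item[(ii)] In $\CH_2(S^3)$, with factors numbered $0,1,2$, we have
\[
\Delta_{01}\Delta_{02} = \Delta_{01}c_2 + \Delta_{02}c_1 + \Delta_{12}c_0 - c_0c_1 - c_0c_2 - c_1c_2.
\]
\end{enumerate}
The \emph{tautological ring} $R(S^n) \subset \CH^*(S^n)$ is generated by the classes $H_a$ and $\Delta_{ab}$. Voisin \cite[Proposition 2.2]{V1} showed that it injects into cohomology if $\mathrm{Pic}(S) = \Z H$ and $n \leq 43$.

Let $X \to \mathcal{F}_g$ be the universal family over the moduli stack of such surfaces, and let $X^n$ be its $n$-th fiber power. A smooth projective family has the \emph{Franchetta property} if every class on the total space which is homologically trivial on the fibers vanishes in the Chow ring of each fiber.

\begin{question}\label{Conj}
Does $X^n \to \mathcal{F}_g$ have the Franchetta property for all $g$ and $n$?
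\end{question}

For $n = 1$ this is O'Grady's generalized Franchetta conjecture \cite{OG}. It was proved by Pavic, Shen and Yin \cite{PSY} for $g \leq 10$ and $g = 12, 13, 16, 18, 20$. The case $g = 14$ was added by Fu and Laterveer \cite{FL}, the cases $g = 11, 22$ by Lu \cite{Lu1, Lu2}, and the cases $g = 15, 21$ by Meng \cite{Me1, Me2}. The question for all $n$ was studied by Fu, Laterveer and Vial \cite{FLV1, FLV2}; see also \cite[Conjecture 4.1]{MSY}. They answered it for squares when $g \leq 10$ or $g = 12$, and for a few more powers when $g \leq 4$.

We extend the theorem of \cite{PSY} to higher powers in every genus that it covers. The last row of the table gives the bound obtained in \cite{PSY} and \cite[Theorems 1.4 and 1.5]{FLV1}.
\[\arraycolsep=4.5pt
\begin{array}{c|cccccccccccccc}
\toprule
g & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 12 & 13 & 16 & 18 & 20 \\
\midrule
N_g & 11 & 12 & 12 & 9 & 11 & 4 & 5 & 5 & 6 & 7 & 5 & 3 & 4 & 4 \\
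\text{earlier} & 3 & 5 & 3 & 2 & 2 & 2 & 2 & 2 & 2 & 2 & 1 & 1 & 1 & 1 \\
\bottomrule
\end{array}\]

\begin{thm}\label{Main}
Let $g \leq 10$ or $g = 12, 13, 16, 18, 20$, and let $n \leq N_g$. Then the restriction of any class in $\CH^*(X^n)$ to any fiber $S^n$ is tautological, and $X^n \to \mathcal{F}_g$ has the Franchetta property.
\end{thm}

By \cite[Theorem 4.1]{FLV2}, the Franchetta property follows for the relative moduli spaces of stable sheaves with primitive Mukai vector and of dimension at most $2N_g$. Our proof treats each representation of the symmetric group separately. Hilbert schemes involve only some of these representations, so for them one can go further. We carry this out for double planes and for three of the models of higher rank.

\begin{thm}\label{Hilb}
The relative Hilbert scheme $\mathrm{Hilb}^n(X/\mathcal{F}_g)$ has the Franchetta property for $g = 2$ and $n \leq 38$, for $g = 13$ and $n \leq 7$, and for $g = 16, 18$ and $n \leq 5$.
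\end{thm}

These results do not settle Question \ref{Conj}. In particular they add no genus for $n = 1$, and the theorem of \cite{PSY} is the start of our induction.

Section 1 recalls the Mukai models and reduces the problem to cycles supported on dependent configurations of points. Section 2 gives a criterion for discarding such cycles. We check it in Section 3 for $g \leq 10$ and $g = 12$, and in Section 4 for $g = 13, 16, 18, 20$.

The reduction in Section 1 is the projective bundle argument of \cite{PSY, FLV1}. In \cite{FLV1} it is applied when any $n$ distinct points of the ambient variety are independent. Here we only look at points of $S$, and we allow them to be dependent. The criterion of Section 2 combines (ii) with the method of Bloch and Srinivas \cite{BS}. It is close in spirit to the product identities of Barros, Flapan, Marian and Silversmith \cite{BFMS}. The extensions of sheaves in Sections 3 and 4 are the standard tool of Brill--Noether theory on $K3$ surfaces, developed by Lazarsfeld, Mukai and Yoshioka; see for instance \cite{Yo}.

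\section{Mukai models and dependent points}

\noindent By Mukai's work \cite{Muk1, Muk3, Muk4, Muk5}, a general $K3$ surface of genus $g$ is the zero locus of $m$ general sections of a vector bundle $\cU$ on a smooth variety $Y$, as in the table below. When Mukai's bundle has two different summands, we have absorbed one of them into $Y$.
\[\arraycolsep=7pt
\begin{array}{llll|llll}
\toprule
g & Y & \cU & m & g & Y & \cU & m \\
\midrule
2 & \mathbb{L} & \cO(6) & 1 & 9 & \mathbb{LG}(3,6) & \cO(1) & 4 \\
3 & \PP^3 & \cO(4) & 1 & 10 & G_2/P & \cO(1) & 3 \\
4 & \mathbb{V}_2 & \cO(3) & 1 & 12 & \mathbb{V}_{22} & \cO(1) & 1 \\
5 & \PP^5 & \cO(2) & 3 & 13 & Y_{13} & \wedge^3\cQ & 1 \\
6 & \mathbb{V}_5 & \cO(2) & 1 & 16 & Y_{16} & \cW_2 & 2 \\
7 & \mathbb{OG}(5,10) & \cO(1) & 8 & 18 & \mathbb{OG}(3,9) & \mathcal{S} & 5 \\
8 & \G(2,6) & \cO(1) & 6 & 20 & \G(4,9) & \wedge^2\cE^\vee & 3 \\
\bottomrule
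\end{array}\]
\begin{description}[font=\normalfont]
\item[$\mathbb{L}$] total space of $\cO_{\PP^2}(3)$, that is, $\PP(1,1,1,3)$ without its vertex
\item[$\mathbb{V}_2, \mathbb{V}_5, \mathbb{V}_{22}$] quadric threefold, quintic del Pezzo threefold, and a prime Fano threefold of genus $12$
\item[$\G, \mathbb{OG}, \mathbb{LG}$] ordinary, orthogonal and Lagrangian Grassmannians, with universal subbundle $\cE$ and quotient bundle $\cQ$
\item[$G_2/P$] adjoint variety of $G_2$
\item[$\mathcal{S}$] globally generated spinor bundle of rank $2$
\item[$Y_{13}$] zero locus of two general sections of $\wedge^2\cE^\vee$ in $\G(3,7)$
\item[$\cW_2, \cW_3$] globally generated tautological bundles of ranks $2$ and $3$ on the GIT quotient $\G(2,3,4)$ of $\C^2 \otimes \C^3 \otimes \C^4$ by $\mathrm{GL}_2 \times \mathrm{GL}_3$
\item[$Y_{16}$] zero locus of two general sections of $\cW_3$ in $\G(2,3,4)$
\end{description}
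The sections are taken in a space $U \subset H^0(Y, \cU)$. It consists of the weighted sextics for $g = 2$, of the sections coming from $\G(3,7)$ or $\G(2,3,4)$ for $g = 13, 16$, and of all sections otherwise.

From now on $S \subset Y$ is a very general member of the model, so that $\mathrm{Pic}(S) = \Z H$. Stability means slope stability, and a sheaf of rank $r$ with $c_1 = aH$ has slope $a/r$. We use the following further results of Mukai; see also \cite[Sections 2 and 3]{PSY}.
\begin{enumerate}
\item[(M1)] The bundles below restrict to stable bundles on $S$, with the given Mukai vectors.
\[
\begin{array}{lll}
g = 8: & v(\cE^\vee) = (2,H,4); & \\
g = 13: & v(\cE^\vee) = (3,H,4), & v(\cQ) = (4,H,3); \\
g = 16: & v(\cW_3) = (3,H,5), & v(\cW_2) = (2,H,8); \\
g = 18: & v(\cE^\vee) = (3,H,6), & v(\mathcal{S}) = (2,H,9); \\
g = 20: & v(\cE^\vee) = (4,H,5), & v(\cQ) = (5,H,4).
\end{array}
\]
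(They are globally generated with determinant $H$, so stability only says that they have no trivial summand.)
\item[(M2)] For $g = 13, 18$, the vector space defining the Grassmannian is dual to $H^0(S, \cE^\vee)$. For $g = 16$, the four universal maps $\cW_3 \to \cW_2$ form a basis of $\mathrm{Hom}_S(\cW_3, \cW_2)$.
\item[(M3)] For $g = 13, 16$, the model dominates the $21$-dimensional moduli space of triples $(S, H, E)$, where $E$ is the bundle of rank $3$ in (M1).
\end{enumerate}

O'Grady's filtration \cite{OG} is formed by the sets
\[
\sS_j = \{[y_1] + \cdots + [y_j] + lc \mid y_i \in S,\ l \in \Z\} \subset \CH_0(S), \qquad j \geq 0.
\]
If $F$ is a stable torsion-free sheaf with $v(F) = (r, aH, s)$, then
\begin{equation}\label{OGr}
d(F) := \tfrac12 \dim \mathrm{Ext}^1(F,F) = a^2(g-1) - rs + 1 \geq 0, \qquad c_2(F) \in \sS_{d(F)}.
\end{equation}
The second statement goes back to O'Grady \cite{OG} and Voisin \cite{V3}. It holds for every object of the derived category by \cite[Theorem 0.1]{SYZ}.

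\begin{lem}\label{Ambient}
The map $\CH^*(Y)^{\otimes n} \to \CH^*(Y^n)$ is surjective for all $n$. The image of $\CH^2(Y)$ in $\CH_0(S)$ lies in $\Q c + \Q[x]$ for some point $x \in S$.
\end{lem}

\begin{proof}[Proof for $g \neq 13, 16$]
Homogeneous varieties and $\mathbb{L}$ are cellular. The threefolds $\mathbb{V}_5$ and $\mathbb{V}_{22}$ are Fano with $b_3 = 0$, so their Chow groups inject into cohomology \cite{BS}. This implies the K\"unneth formula by \cite[Lemma 2.1]{FLV2}. The group $\CH^2(Y)$ is spanned by $H^2$, together with $c_2(\cE)$ if $g = 8, 18, 20$. In these three cases $c_2(\cE|_S) \in \Z c$ by (M1) and \eqref{OGr}.
\end{proof}

The two remaining cases are proved in Section 4.

Let $\GD(S^n) \subset \CH^*(S^n)$ be the image of $\CH^*(X^n)$. Its elements are called \emph{generically defined}. They include the tautological classes, and they are preserved by products, by permutations of the factors, and by pullback and pushforward along projections. We call a finite set $Z \subset S$ \emph{dependent} if the evaluation $U \to \bigoplus_{x \in Z} \cU_x$ is not surjective. Let $\mathrm{Dep}_n \subset S^n$ be the closed set of tuples whose entries either are not distinct or form a dependent set.

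\begin{lem}\label{Linear}
Every class in $\GD(S^n)$ is the sum of a class restricted from $Y^n$ and a class supported on $\mathrm{Dep}_n$.
\end{lem}

\begin{proof}
Let $Y^\circ \subset Y^n$ be the open set where $U \to \bigoplus_a \cU_{x_a}$ is surjective. Then
\[
J = \{(s, x) \in U^m \times Y^\circ \mid s(x_1) = \cdots = s(x_n) = 0\}
\]
is a vector bundle over $Y^\circ$. Let $B \subset U^m$ be an open neighborhood of the equations of $S$ over which the zero loci form a family of polarized $K3$ surfaces. The part $J_B$ of $J$ over $B$ is open in the $n$-th fiber power of this family, so it maps to $X^n$. As $J_B$ is also open in $J$, the pullback $\CH^*(Y^n) \to \CH^*(J_B)$ is surjective. Hence any class on $X^n$ agrees on $J_B$ with a class from $Y^n$. Now restrict to the fiber $S^n \setminus \mathrm{Dep}_n$ of $J_B \to B$ and apply the localization sequence.
\end{proof}

To prove Theorem \ref{Main}, it is enough to show that $\GD(S^n) = R(S^n)$ for very general $S$. Indeed, given $\alpha \in \CH^*(X^n)$, choose a polynomial $\tau$ in the relative classes $H_a$ and $\Delta_{ab}$ which agrees with $\alpha$ on one such fiber. Then $\alpha - \tau$ is homologically trivial on all fibers. It vanishes on very general fibers by Voisin's injectivity result, and hence on all fibers by specialization \cite[Chapter 1]{V2}. If $\alpha$ is homologically trivial on the fibers, the same argument applies with $\tau = 0$.

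\section{Cycles modulo diagonals}

\noindent Consider the symmetric idempotent correspondence
\[
\pi = \Delta - c \times [S] - [S] \times c - \frac{1}{2g-2} H \times H \in \CH^2(S \times S).
\]
It annihilates $[S]$, $H$ and $c$, and it sends $[x]$ to $[x] - c$. Applying it to the last two factors in property (ii) gives
\begin{equation}\label{BVrel}
\pi_{01}\pi_{02} = c_0\,\pi_{12}.
\end{equation}
Restricting to $\{x\} \times S^2$, we get $([x]-c) \times ([x]-c) = 0$ for all $x \in S$.

Let $T_n \subset \CH^*(S^n)$ be the image of $\pi^{\otimes n}$. Let $D_n \subset T_n$ be spanned by the products $\pi_{ab}\,\beta$, where $\beta \in T_{n-2}$ is pulled back from the other factors. For $\alpha \in \CH^*(S^n)$, we write $\overline{\alpha}$ for the class of $\pi^{\otimes n}\alpha$ in $T_n/D_n$.

The symmetric group $\fS_n$ acts on all these spaces. A subscript $\lambda$ denotes the isotypic component attached to a partition $\lambda$ of $n$, with $\lambda = (n)$ giving the invariants. Let $\mathrm{col}_j(\lambda)$ be the number of boxes in the first $j$ columns of $\lambda$. In particular $\mathrm{col}_0(\lambda) = 0$.

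For a morphism $f: W \to S$ from a smooth projective variety, put
\[
\Gamma_f = (f \times \mathrm{id})^*\pi \in \CH^2(W \times S).
\]

\begin{lem}\label{Rigid}
Let $f_i: W \to S$ be finitely many morphisms and let $m_i \in \Z$. If $\sum m_i([f_i(w)] - c) = 0$ for all $w \in W$, then $\sum m_i\Gamma_{f_i} = 0$.
\end{lem}

\begin{proof}
The class $\Gamma = \sum m_i\Gamma_{f_i}$ vanishes on each $\{w\} \times S$. By \cite{BS}, it is supported over a divisor of $W$. So it is the pushforward of a class $\gamma \in \CH^1(W' \times S)$, where $W'$ is a resolution of that divisor. Since $H^1(S, \cO_S) = 0$, the class $\gamma$ is a sum of pullbacks from the two factors, on each component of $W'$. Hence $\pi$, acting on the factor $S$, annihilates $\gamma$ and therefore $\Gamma$. But it also fixes $\Gamma$.
\end{proof}

The next proposition is the key to both theorems. The subvariety in it need not be generically defined.

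\begin{prop}\label{Key}
Let $\Sigma \subset S^n$ be an irreducible closed subvariety.
\begin{enumerate}
\item[(a)] If $\Sigma$ lies in a diagonal $\Delta_{ab}$, then $\overline{[\Sigma]} = 0$.
\item[(b)] Let $I \subset \{1, \ldots, n\}$ and $j \geq 0$. Assume that $\sum_{a \in I}[x_a] \in \sS_j$ for all $(x_1, \ldots, x_n) \in \Sigma$. Then $\overline{[\Sigma]}_\lambda = 0$ whenever $\mathrm{col}_j(\lambda) < |I|$.
\end{enumerate}
\end{prop}

\begin{proof}
Given morphisms $f_1, \ldots, f_n: W \to S$, we set
\[
\langle f_1, \ldots, f_n \rangle = \pi^{\otimes n}(f_1, \ldots, f_n)_*[W] = \mathrm{pr}_{S^n*}\big(\Gamma_{f_1}^{(1)} \cdots \Gamma_{f_n}^{(n)}\big),
\]
where $\Gamma^{(a)}_f$ is the pullback of $\Gamma_f$ to $W \times S^n$ through the $a$-th factor. By \eqref{BVrel} we have $\Gamma_f^{(a)}\Gamma_f^{(b)} = f^*c \cdot \pi_{ab}$. Thus a bracket with a repeated entry lies in $D_n$. Taking for $W$ a resolution of $\Sigma$ proves (a).

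For (b), consider the points $(x,y) \in \Sigma \times S^j$ such that
\[
\sum_{a \in I}([x_a] - c) = \sum_{l=1}^j([y_l] - c).
\]
They form a countable union of closed subsets, one of which must dominate $\Sigma$. Cut it down and resolve it. We obtain a smooth projective $W$, generically finite over $\Sigma$, with morphisms $x_a, y_l: W \to S$ satisfying this equation at every point. Lemma \ref{Rigid} gives
\begin{equation}\label{Sum}
\sum_{a \in I}\Gamma_{x_a} = \sum_{l=1}^j\Gamma_{y_l}.
\end{equation}

Let $K \subset I$ have $j+1$ elements. In the product defining $\langle x_1, \ldots, x_n \rangle$, replace the factor in each position $a \in K$ by the class \eqref{Sum}. If we expand using the right-hand side, every term repeats some $y_l$, so the result lies in $D_n$. If we expand using the left-hand side, the terms with no repeated index are exactly those obtained by permuting $K$. Since $\langle x_1, \ldots, x_n \rangle$ is a positive multiple of $\pi^{\otimes n}[\Sigma]$, we find
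\[
\sum_{\sigma \in \fS_K} \sigma \cdot \overline{[\Sigma]} = 0.
\]
This holds for every $K$. So the $\fS_I$-module generated by $\overline{[\Sigma]}$ has no nonzero $\fS_K$-invariants, and by the branching rule its constituents $\mu$ satisfy $\mu_1 \leq j$. If $\overline{[\Sigma]}_\lambda \neq 0$, then $\lambda$ contains such a diagram $\mu$ of size $|I|$. This means that $\mathrm{col}_j(\lambda) \geq |I|$.
\end{proof}

\begin{prop}\label{Vanish}
Let $\lambda$ be a partition of $n \geq 1$. Assume that every dependent set of $n$ points has a subset $Z$ with $[Z] \in \sS_j$ and $\mathrm{col}_j(\lambda) < |Z|$ for some $j \geq 0$. Then $\overline{\alpha}_\lambda = 0$ for all $\alpha \in \GD(S^n)$.
\end{prop}

\begin{proof}
For $n = 1$ the conclusion is the main theorem of \cite{PSY}. For $n \geq 2$ we treat the two summands in Lemma \ref{Linear}. By Lemma \ref{Ambient}, the projector $\pi^{\otimes n}$ sends a class restricted from $Y^n$ to a multiple of $([x]-c)^{\times n} = 0$.

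Now let $\Sigma \subset \mathrm{Dep}_n$ be an irreducible closed subvariety. It is covered by the diagonals and by the sets $\{\sum_{a \in I}[x_a] \in \sS_j\}$ with $\mathrm{col}_j(\lambda) < |I|$. Each of these is a countable union of closed subsets, so one of them contains $\Sigma$. Proposition \ref{Key} then gives $\overline{[\Sigma]}_\lambda = 0$.
\end{proof}

When a generically defined class is written as $\sum \pi_{ab}\,\beta_{ab}$, the classes $\beta_{ab}$ need not be generically defined. We get around this with a calculation known from the theory of Brauer algebras; compare \cite{Na}.

\begin{prop}\label{Induct}
Let $\lambda$ be a partition of $n$ which has at most $11$ rows or is a single column. Assume that $\overline{\alpha}_\mu = 0$ for all nonempty $\mu \subset \lambda$ and all $\alpha \in \GD(S^{|\mu|})$. Then $\GD(S^n)_\lambda \subset R(S^n)$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial. Note that pushforward along projections preserves tautological classes, by property (i).

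Let $\alpha \in \GD(S^n)_\lambda$. The pushforwards of $\alpha$, $H_a\alpha$ and $c_a\alpha$ along the projection forgetting the $a$-th factor are generically defined. They only involve types $\mu \subset \lambda$, so they are tautological by induction. By the definition of $\pi$, the class $\alpha - \pi^{\otimes n}\alpha$ is then tautological. We may therefore assume that $\alpha \in T_n$, and the hypothesis gives $\alpha \in (D_n)_\lambda$.

Let $p_{ab}$ be the projection forgetting the factors $a$ and $b$. Define operators on $T_n$ by
\[
e_{ab}(\gamma) = \pi_{ab} \cdot p_{ab}^*\,p_{ab*}(\Delta_{ab}\gamma), \qquad \Omega = \sum_{a<b} e_{ab}.
\]
The operator $\Omega$ commutes with $\fS_n$ and preserves tautological classes. Again by induction, $\Omega\alpha$ is tautological. It is thus enough to show that on $(D_n)_\lambda$ the operator $\Omega$ satisfies a polynomial equation with nonzero constant term.

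Filter $D_n$ by the subspaces $D^f$, for $f \geq 1$, spanned by the permutations of the classes
\[
\gamma = \pi_{12}\pi_{34} \cdots \pi_{2f-1,2f}\,\beta, \qquad \beta \in (T_{n-2f})_\mu,
\]
where $\mu$ runs over the partitions of $n - 2f$. We have $e_{12}\gamma = 21\gamma$, because $\Delta \cdot \pi$ has degree $21$. For $b > 2$ we have $e_{1b}\gamma = (2\,b)\gamma$ and $e_{2b}\gamma = (1\,b)\gamma$. The same formulas hold for the other pairs, and $e_{ab}\gamma \in D^{f+1}$ if $a, b > 2f$.

Let $z$ be the sum of all transpositions in $\fS_n$. It acts on type $\lambda$ by the sum $\mathrm{ct}(\lambda)$ of the contents (column minus row) of the boxes. Adding up the formulas above, we get
\[
\Omega\gamma \equiv \big(20f + z - \mathrm{ct}(\mu)\big)\gamma \pmod{D^{f+1}}.
\]
If $\gamma_\lambda \neq 0$, then $\mu \subset \lambda$, and modulo $D^{f+1}$ the operator $\Omega$ multiplies $\gamma_\lambda$ by
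\[
20f + \mathrm{ct}(\lambda) - \mathrm{ct}(\mu).
\]
Suppose that $\lambda$ has at most $11$ rows. Each of the $2f$ boxes of $\lambda/\mu$ then has content at least $-10$, with equality for at most one of them. So this number is positive, which gives the required equation. If $\lambda$ is a single column, then $(D_n)_\lambda = 0$, since $D_n$ is spanned by classes fixed by a transposition.
\end{proof}

Put $w(\lambda) = \sum_i i\lambda_i$. If $\mathrm{col}_j(\lambda) \geq k$, then $\lambda$ contains a diagram $\mu$ of size $k$ with $\mu_2 \leq \mu_1 \leq j$. Hence
\begin{equation}\label{Weight}
\mathrm{col}_j(\lambda) \geq k \quad \Longrightarrow \quad w(\lambda) \geq \max\{2k - j,\ 3(k-j)\}.
\end{equation}

\begin{cor}\label{Crit}
\leavevmode
\begin{enumerate}
\item[(a)] Let $N \leq 12$. Assume that every dependent set of at most $N$ points has a nonempty subset $Z$ with $[Z] \in \Z c$. Then $\GD(S^n) = R(S^n)$ for $n \leq N$.
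\item[(b)] Let $M \leq 43$. Assume that the hypothesis of Proposition \ref{Vanish} holds for all nonempty $\lambda$ with $w(\lambda) \leq M$. Then $\mathrm{Hilb}^n(X/\mathcal{F}_g)$ has the Franchetta property for $n \leq M$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Proposition \ref{Vanish} with $j = 0$ and Proposition \ref{Induct}.

For (b) we use the theorem of de Cataldo and Migliorini \cite{dCM}. The incidence correspondences give an injection
\[
\CH^*(S^{[n]}) \hookrightarrow \bigoplus_{\sum i a_i = n} \CH^*(S^{a_1 + a_2 + \cdots})^{\fS_{a_1} \times \fS_{a_2} \times \cdots}.
\]
They exist in families, so they preserve generically defined classes. By Young's rule, a type $\lambda$ occurring on the right dominates the decreasing rearrangement of $(a_i)$. Hence $w(\lambda) \leq \sum ia_i = n$, and in particular $\lambda$ has at most $8$ rows. By Propositions \ref{Vanish} and \ref{Induct}, a generically defined class on $S^{[n]}$ has tautological image. If the class is homologically trivial, this image vanishes by Voisin's result. We pass to all fibers by specialization.
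\end{proof}

\section{Polarized $K3$ surfaces cut out by line bundles}

\noindent Here $g \leq 10$ or $g = 12$. We have $\cU|_S = \cO_S(aH)$, where $a = 6, 4, 3, 2, 2$ for $g = 2, 3, 4, 5, 6$, and $a = 1$ otherwise. In each case $U$ surjects onto $H^0(S, \cO_S(aH))$, which has dimension $h = a^2(g-1) + 2$.

\begin{lem}\label{Serre}
Let $Z$ be a minimal dependent set, with $k$ points. One of the following holds.
\begin{enumerate}
\item[(a)] We have $j := 2k - h - 1 \geq 0$ and $[Z] \in \sS_j$.
\item[(b)] The set $Z$ lies on a curve in $|bH|$ for some $1 \leq b \leq a/2$. We have $j := k - b(a-b)(2g-2) \geq 0$ and $[Z] \in \sS_j$. If $a = 2$, then $j \neq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
By minimality, $Z$ has the Cayley--Bacharach property with respect to $|aH|$. So there is an extension
\[
0 \to \cO_S \to F \to \cI_Z(aH) \to 0
\]
with $F$ locally free \cite[Theorem 5.1.1]{HL}. Here $v(F) = (2, aH, h-k)$ and $c_2(F) = [Z]$. If $F$ is stable, then \eqref{OGr} gives (a).

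Otherwise there is an exact sequence
\[
0 \to \cO_S((a-b)H) \to F \to \cI_{Z'}(bH) \to 0
\]
with $b \leq a/2$ and $Z'$ finite. The line bundle on the left maps nontrivially to $\cI_Z(aH)$. Hence $Z$ lies on a curve in $|bH|$, and $b \geq 1$. Computing $c_2(F)$ gives $[Z] = b(a-b)H^2 + [Z']$, so $Z'$ has length $j$ and $[Z] \in \sS_j$. If $a = 2$ and $j = 1$, the sequence splits because $H^1(S, \cI_{Z'}) = 0$. This is impossible, as $F$ is locally free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} for $g \leq 10$ and $g = 12$]
We apply Corollary \ref{Crit}(a).
\begin{description}[font=\normalfont]
\item[$g = 7, 8, 9, 10, 12$] Only case (a) of Lemma \ref{Serre} occurs, with $j = 2k - g - 2$. Thus $j = 0$ if $k \leq \lfloor g/2 \rfloor + 1 = N_g$.
\item[$g = 5, 6$] We have $h = 18, 22$, so case (a) requires $k > N_g$. In case (b), the bound $k \leq N_g = 2g - 1$ gives $j \leq 1$, and hence $j = 0$.
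\item[$g = 3, 4$] We have $h = 34, 29$, so case (a) requires $k > 12$. In case (b) we have $j \leq k - 12$.
\item[$g = 2$] We have $h = 38$, so case (a) requires $k \geq 20$. In case (b) we have $j \leq k - 10$. This settles $n \leq 10$.
\end{description}
It remains to treat $g = 2$ and $n = 11$. Let $\iota$ be the covering involution. The sum of its graph and $\Delta$ is pulled back from $\PP^2 \times \PP^2$, so $\iota$ acts on $T_n$ by $(-1)^n$. On the other hand, $\iota$ is an automorphism of $(S,H)$, so it fixes every class restricted from the stack $X^n$. Hence $\pi^{\otimes 11}$ annihilates $\GD(S^{11})$, and Proposition \ref{Induct} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hilb} for $g = 2$]
Let $w(\lambda) \leq 38$, and let $Z$ be as in Lemma \ref{Serre}. In case (a) we have $2k - j = 39$. In case (b) with $b \geq 2$ we have $3(k-j) \geq 48$. Both give $\mathrm{col}_j(\lambda) < k$ by \eqref{Weight}.

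Suppose that $b = 1$. Then $Z$ lies on an integral curve of geometric genus at most $2$. This curve is ample, so it contains a point of class $c$. Riemann--Roch on its normalization shows that $[Z] \in \sS_2$. We may thus replace $j$ by $\min\{k - 10, 2\}$. The bound $w(\lambda) \leq 38$ gives $\mathrm{col}_1(\lambda) \leq 8$. It also gives $\mathrm{col}_2(\lambda) \leq 11$, since twelve boxes in two columns contribute at least $2(1 + \cdots + 6) = 42$ to $w$. Again $\mathrm{col}_j(\lambda) < k$, and Corollary \ref{Crit}(b) applies.
\end{proof}

\section{Polarized $K3$ surfaces cut out by bundles of higher rank}

\noindent We turn to $g = 13, 16, 18, 20$. The first task is to control the Chow groups of $Y_{13}$ and $Y_{16}$. Both are related to bisymplectic Grassmannians, whose torus actions were studied by Benedetti \cite{Be}.

\begin{proof}[Proof of Lemma \ref{Ambient} for $g = 13$]
In a suitable basis $e_1, \ldots, e_7$, a general pencil of skew forms on $\C^7$ is spanned by
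\[
e_1^* \wedge e_2^* + e_3^* \wedge e_4^* + e_5^* \wedge e_6^*, \qquad e_2^* \wedge e_3^* + e_4^* \wedge e_5^* + e_6^* \wedge e_7^*.
\]
The action of $\C^*$ with weights $1, -1, 2, -2, 3, -3, 4$ preserves the smooth sixfold $Y$. Its fixed points are the coordinate $3$-planes without consecutive indices, and there are $10$ of them. By the Bia{\l}ynicki-Birula decomposition, $Y$ is cellular with $10$ cells. This gives the K\"unneth formula.

The variety $Y$ contains the $\PP^3$ of $3$-planes in $\langle e_1, e_3, e_5, e_7 \rangle$, on which $c_2(\cE) = H^2$. It also contains the $\PP^2$ of spaces $\langle e_1, e_3, u \rangle$ with $u \in \langle e_5, e_6, e_7 \rangle$, on which $c_2(\cE) = 0$. These two subvarieties meet, so $H^2$ and $c_2(\cE)$ are independent on a component of $Y$. By hard Lefschetz, the even Betti numbers of this component are at least $1,1,2,2,2,1,1$. They already add up to $10$. So $Y$ is connected, and $\CH^2(Y)$ is spanned by $H^2$ and $c_2(\cE)$. Finally $c_2(\cE|_S) \in \sS_1$ by (M1) and \eqref{OGr}.
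\end{proof}

\begin{proof}[Proof of Lemma \ref{Ambient} for $g = 16$]
A point of $\G(2,3,4)$ is represented by a $2 \times 3$ matrix of linear forms. By GIT stability, its columns $u_1, u_2, u_3 \in \C^2 \otimes \C^4$ are linearly independent. A section of $\cW_3$ is a symmetric bilinear form $q$ on $\C^4$, and it vanishes at this point if and only if it annihilates the three $2 \times 2$ minors. With $\varepsilon$ the determinant on $\C^2$, this says that $\langle u_1, u_2, u_3 \rangle$ is isotropic for the skew form $\varepsilon \otimes q$.

Diagonalize the two forms defining $Y$. The associated skew forms on $\C^8 = L_1 \oplus \cdots \oplus L_4$, with $L_i = \C^2$, become $\sum \varepsilon_i$ and $\sum \tau_i\varepsilon_i$ for general scalars $\tau_i$. This is the normal form of a general pencil of skew forms. Hence the variety $G \subset \G(3,8)$ of $3$-planes isotropic for both is smooth of dimension $9$.

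Let $\C^*$ act on $L_i$ with weights $\pm i$. A fixed point of $G$ is a sum of weight lines in three of the $L_i$. If $r_1, r_2, r_3$ are their weights and $L_t$ is omitted, the tangent space has weights $-2r_i$ and $\pm t - r_i$, for $i = 1, 2, 3$. Counting positive weights, we see that $G$ is cellular with
\[
\sum_i \dim \CH^i(G)\,z^i = \sum_{t=1}^4 (z + z^2)^{t-1}(1 + z^3)^{4-t} = 1 + z + 2z^2 + \cdots.
\]
Consider the $3$-planes $l_1 \oplus l_2 \oplus l_3$ with lines $l_1 \subset L_1$, $l_2 \subset L_2$ and $l_3 \subset L_3 \oplus L_4$. If only $l_3$ varies, then $c_2(\cE) = 0$ and $c_1(\cE)^2 \neq 0$. If $l_1$ and $l_2$ vary, then $c_2(\cE) \neq 0$. So the Chern classes of $\cE$ generate $\CH^*(G)$ in degrees at most $2$.

Let $P \to Y$ be the bundle of pairs of frames of $\cW_2$ and $\cW_3$. Then $\CH^*(P^n)$ is the quotient of $\CH^*(Y^n)$ by the ideal generated by the Chern classes of these bundles on the $n$ factors. On the other hand, a pair of frames determines a matrix. This makes $P$ a $\C^*$-torsor over an open subset of the frame bundle of $\cE$ on $G$. Therefore
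\[
\CH^*(G)^{\otimes n} = \CH^*(G^n) \to \CH^*(P^n)
\]
is surjective, and $\CH^1(P) = \CH^2(P) = 0$.

The first statement shows that $\CH^*(Y^n)$ is spanned by exterior products modulo the ideal above. Induction on the degree gives the K\"unneth formula. The second shows that $\CH^2(Y)$ is spanned by $H^2$, $c_2(\cW_2)$ and $c_2(\cW_3)$. On $S$, the last two classes lie in $\sS_0$ and $\sS_1$ by (M1) and \eqref{OGr}.
\end{proof}

Next we study dependent sets for $g = 13, 16, 18$. From here on all bundles are restricted to $S$.

\begin{lem}\label{BN}
Let $Z \subset S$ be a set of $k \geq 0$ points with $H^1(S, \cI_Z \otimes \cU) \neq 0$.
\begin{enumerate}
\item[(a)] If $g = 16, 18$, then $j := 3k - g/2 - 3 \geq 0$ and $[Z] \in \sS_j$.
\item[(b)] If $g = 13$, then $k \geq 6$. Moreover $[Z] \in \sS_3$ if $k = 6$, and $[Z] \in \sS_6$ if $k = 7$.
\end{enumerate}
\end{lem}

\begin{proof}
Serre duality gives a nonsplit extension
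\begin{equation}\label{Ext}
0 \to \cU^\vee \to F \to \cI_Z \to 0.
\end{equation}
It remains nonsplit over any subsheaf of finite colength in $\cI_Z$, because $\mathrm{Ext}^1(C, \cU^\vee) = 0$ for $C$ of finite length.

(a) We have $v(F) = (3, -H, g/2 + 1 - k)$. If $F$ were not stable, it would contain a stable sheaf of slope at least $0$. This sheaf cannot lie in $\cU^\vee$, so it maps nontrivially to $\cI_Z$. By stability it maps isomorphically onto a subsheaf of finite colength, which was just excluded. So $F$ is stable, and $d(F) = j$. We conclude by \eqref{OGr}, as $c_2(F) = c_2(\cU) + [Z]$ and $c_2(\cU) \in \Z c$.

(b) Here $\cU^\vee = \cQ(-H)$. Twisting \eqref{Ext} by $H$ gives
\[
0 \to \cQ \to E \to \cI_Z(H) \to 0, \qquad v(E) = (5, 2H, 16 - k).
\]
Since $c_2(\cQ) = H^2 - c_2(\cE)$, we have $[Z] = c_2(E) + c_2(\cE) - 2H^2$. Recall that $c_2(\cE) \in \sS_1$. If $E$ is stable, then $d(E) = 5k - 31$. Thus $k \geq 7$, and $[Z] \in \sS_5$ for $k = 7$.

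Assume that $E$ is not stable. As $\cQ$ is stable, a subsheaf of $E$ with $c_1 \geq 2H$ has rank $5$. A subsheaf of rank $1$ with $c_1 = H$ would split the extension over a subsheaf of finite colength, so there is none. It follows that a saturated destabilizing subsheaf $E'$ has rank $2$ and $c_1 = H$, and that $E'$ and $E'' = E/E'$ are stable. Write $v(E') = (2, H, s')$ and $v(E'') = (3, H, s'')$. Then
\[
d(E') = 13 - 2s' \geq 0, \qquad d(E'') = 13 - 3s'' \geq 0, \qquad s' + s'' = 16 - k.
\]
So $s' \leq 6$ and $s'' \leq 4$, whence $k \geq 6$. The sum $d(E') + d(E'')$ equals $2$ for $k = 6$, and is at most $5$ for $k = 7$. Now apply \eqref{OGr} to $c_2(E) = c_2(E') + c_2(E'') + H^2$.
\end{proof}

\begin{lem}\label{Onto}
For $g = 13, 16, 18$, the restriction $U \to H^0(S, \cU)$ is surjective.
\end{lem}

\begin{proof}
We list all values in the order $g = 13, 16, 18$. Lemma \ref{BN} with $k = 0$ gives $H^1(S, \cU) = 0$, and $H^2(S, \cU) = 0$ by stability. So $h^0(S, \cU) = 31, 10, 11$.

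The group $\mathrm{PGL}_7$, $\mathrm{PGL}_4$, $\mathrm{SO}_9$ acts on $\G(3,7)$, $\G(2,3,4)$, $\mathbb{OG}(3,9)$. An element fixing $S$ pointwise acts by scalars on the stable bundles in (M1), so it is trivial by (M2). Hence $S$ has finite stabilizer. The model dominates a moduli space of dimension $21, 21, 19$; see (M3). Its surfaces therefore form a family of dimension at least $69, 36, 55$ in the Hilbert scheme.

The variety $Y$ is defined by a pencil in a vector space of dimension $21$ or $10$ in the first two cases, and is fixed in the third. So it depends on at most $38, 16, 0$ parameters. For general $Y$, the image of $U^m \dashrightarrow \mathrm{Hilb}(Y)$ thus has dimension at least $31, 20, 55$. This number equals $m \cdot h^0(S, \cU)$. The differential of the map is the restriction
\[
U^m \to H^0(S, N_{S/Y}) = H^0(S, \cU)^m,
\]
and generic smoothness shows that it is surjective.
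\end{proof}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Hilb} for $g = 13, 16, 18$]
By Lemma \ref{Onto}, we may apply Lemma \ref{BN} to every dependent set. For $g = 13, 16$ there is no dependent set with at most $N_g$ points. For $g = 18$ such a set has $k = 4$ and $j = 0$. Theorem \ref{Main} follows from Corollary \ref{Crit}(a).

For $g = 16, 18$ and $k \leq 5$, we have $2k - j = g/2 + 3 - k \geq 6$. For $g = 13$ and $k \leq 7$, we have $(k,j) = (6,3)$ or $(7,6)$, so $2k - j \geq 8$. Theorem \ref{Hilb} follows from \eqref{Weight} and Corollary \ref{Crit}(b).
\end{proof}

Finally let $g = 20$. The bundle $\cU = \wedge^2\cE^\vee$ is far from rigid on $S$, so we replace \eqref{Ext} by another construction. We view the fibers $\cE_x$ as subspaces of $\C^9$.

\begin{lem}\label{Matrix}
Let $a = 1$ or $2$, and let $\phi: \C^a \otimes \C^a \to \C^9$ be injective. Let $x_1, \ldots, x_{2a} \in S$ be distinct points such that $\phi(\C^a \otimes t_i) \subset \cE_{x_i}$ for some nonzero $t_i \in \C^a$. Then $\sum [x_i] \in \Z c$.
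\end{lem}

\begin{proof}
Since $H^0(S, \cE) = 0$, we may view $\phi$ as an injection into $H^0(S, \cQ)$. It induces a map
\[
\psi: \cQ^\vee \otimes \C^a \to \cO_S \otimes (\C^a)^\vee,
\]
which is not surjective at the points $x_i$. The source is polystable of slope $-1/5$, and the image has rank at most $2$. So the image has $c_1 = 0$, and its saturation is a trivial summand of the target. This summand is everything, as $\phi$ is injective. Hence $\mathrm{coker}(\psi)$ has finite length $l \geq 2a$, and $K = \ker(\psi)$ has Mukai vector
\[
v(K) = (4a, -aH, 3a + l).
\]

We claim that $K$ is semistable. All its subsheaves have slope at most $-1/5$ and rank at most $8$. So one of slope greater than $-1/4$ has rank $5$ and $c_1 = -H$. Its saturation is then a summand $\cQ^\vee \otimes u$ of the source, and lies in $K$. This gives $\phi(u \otimes \C^a) = 0$, a contradiction.

If $a = 2$, then $K$ is not stable, since \eqref{OGr} would give $d(K) = 29 - 8l < 0$. Thus in both cases $K$ has a filtration with $a$ stable factors, of Mukai vectors $(4, -H, s_i)$. By \eqref{OGr} we have $s_i \leq 5$, while $\sum s_i = 3a + l \geq 5a$. So $l = 2a$ and every $s_i$ equals $5$. The factors are therefore rigid, and like $\cQ$ they have $c_2 \in \Z c$. Hence $\sum [x_i] = \mathrm{ch}_2(\mathrm{coker}(\psi))$ is a multiple of $c$.
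\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} for $g = 20$]
We check the hypothesis of Corollary \ref{Crit}(a) for a dependent set $\{x_1, \ldots, x_k\}$ with $k \leq 4$. If two of the spaces $\cE_{x_i}$ meet nontrivially, we use Lemma \ref{Matrix} with $a = 1$. Assume that no two of them do.

Dependence gives bivectors $\omega_i \in \wedge^2\cE_{x_i}$, not all zero, with $\sum \omega_i = 0$ in $\wedge^2\C^9$. Let $A_i \subset \cE_{x_i}$ be the image of the skew map $\omega_i: (\C^9)^\vee \to \C^9$. Put $\omega_i = 0$ and $A_i = 0$ for $k < i \leq 4$. The image of $\omega_1 + \omega_2$ is $A_1 \oplus A_2$, so
\[
A_1 \oplus A_2 = A_3 \oplus A_4.
\]
The same holds after any permutation of the indices. Hence all $A_i$ have the same positive even dimension, we have $k = 4$, and any two $A_i$ are complementary in $A_1 \oplus A_2$.

We may thus write $A_1 \oplus A_2 = A \oplus A = A \otimes \C^2$, in such a way that $A_3$ is the diagonal and $A_4$ is the graph of an endomorphism $\theta$ of $A$. The bivectors $\omega_3$ and $\omega_4$ correspond to skew isomorphisms $\beta, \gamma: A^\vee \to A$. The off-diagonal block of $\sum \omega_i = 0$ reads $\beta + \theta\gamma = 0$. Let $t$ be an eigenvalue of $\theta$. Then
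\[
\theta - t = -(\beta + t\gamma)\gamma^{-1}
\]
has even rank, so its kernel contains a $2$-dimensional subspace $A'$. The inclusion $A' \otimes \C^2 \subset \C^9$ satisfies the hypothesis of Lemma \ref{Matrix} with $a = 2$ and
\[
t_1 = (1,0), \quad t_2 = (0,1), \quad t_3 = (1,1), \quad t_4 = (1,t).
\]
Hence $\sum [x_i] \in \Z c$, as required.
\end{proof}

\end{document}
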